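\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\es}{\varnothing}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title[Torsion-free subgroups of NEC groups]{Torsion-free subgroups of non-Euclidean crystallographic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the indices of the torsion-free subgroups of every cocompact discrete group of isometries of the hyperbolic plane which contains a reflection. This extends the theorem of Edmonds, Ewing and Kulkarni on Fuchsian groups. We also solve the Hurwitz existence problem for coverings of a bordered surface, other than the disc, by closed non-orientable surfaces.
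\end{abstract}

\maketitle

A non-Euclidean crystallographic group, or NEC group, is a discrete cocompact group $\Gamma$ of isometries of the hyperbolic plane. Its torsion-free subgroups of finite index correspond to the closed surfaces which cover the orbifold $\HH^2/\Gamma$. The index of such a subgroup is divisible by the least common multiple $L(\Gamma)$ of the orders of the finite subgroups of $\Gamma$, and the problem is to decide which multiples occur.

For Fuchsian groups this was done by Edmonds, Ewing and Kulkarni \cite{EEK1}; see also \cite{BS}. The same authors treated the groups generated by the reflections in the sides of a right-angled triangle \cite{EEK2}. For a general group with reflections, \cite{EEK1} accounts only for the orientable covers, and it shows that the least index is either $L(\Gamma)$ or $2L(\Gamma)$. Surface subgroups of least index in NEC groups are the subject of a paper of Izquierdo \cite{Iz}, which we have not been able to consult; in that theory a surface group is usually allowed to contain reflections. Normal torsion-free subgroups with non-orientable quotient are constructed in \cite{BCCC,JMS}. We know of no earlier determination of the indices of all torsion-free subgroups.

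Here we prove that if $\Gamma$ contains a reflection, then \emph{every multiple of $L(\Gamma)$ is the index of a torsion-free subgroup with non-orientable quotient}, with one family of exceptions (Theorem \ref{main}). If $\HH^2/\Gamma$ is a disc with a single corner, and the corner and all cone points have order $2$, then $L(\Gamma)=4$, but the index $4$ does not occur. Together with \cite{EEK1}, this lists all closed surfaces covering a given compact hyperbolic $2$-orbifold with mirrors.

Most orbifolds can be cut along circles and arcs into pieces whose coverings are easy to construct and to glue. This way of working is familiar for coverings of oriented surfaces (see \cite{EKS}, and \cite{BBM} for coverings with boundary). In our setting it gives an existence theorem for much more general ramification (Theorem \ref{hurwitz}). A triangle cannot be cut in this manner, and there we decompose the covering surface instead, as a connected sum of pieces of five kinds.

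\section{Folded coverings}\label{folded}

A \emph{branch datum} of degree $2d$ consists of
\begin{itemize}
\item a compact connected surface $Y$, orientable or not, of genus $g$ and with $\nu\ge1$ boundary circles;
\item $t\ge0$ marked interior points, carrying partitions $\mu_1,\dots,\mu_t$ of $2d$;
\item $s_i\ge0$ marked points on the $i$-th boundary circle, carrying, in cyclic order, partitions $\tau_{i,1},\dots,\tau_{i,s_i}$ of $d$.
\end{itemize}
We write $\ell(\lambda)$ for the number of parts of a partition $\lambda$, and $[n]$ for a partition all of whose parts equal $n$. Let $\varphi(z)=\operatorname{Re}z+i|\operatorname{Im}z|$.

\begin{defi}
A folded covering is a map $f:S\to Y$ from a closed surface which, in suitable charts around each point of $S$, is given by $z\mapsto z^a$ over the interior of $Y$ and by $z\mapsto\varphi(z^a)$ over $\partial Y$. It realizes the datum if a general point has $2d$ preimages, the exponents $a$ over each marked point form the given partition, and all other exponents are $1$.

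The datum is called realizable if it is realized with $S$ connected and non-orientable.
\end{defi}

Topologically, these maps are the morphisms of Klein surfaces with closed source. We describe them by their monodromy. Let $\Omega$ be a set with $2d$ elements. Permutations act on the right, and $c^x=x^{-1}cx$. A \emph{matching} is an involution of $\Omega$ without fixed points. Two matchings $c,c'$ divide $\Omega$ into cycles along which $c$ and $c'$ alternate. The halves of the lengths of these cycles form a partition of $d$, the \emph{type} of $(c,c')$. Every partition of $d$ occurs, and two ordered pairs of the same type are conjugate.

If we cut $S$ along $f^{-1}(\partial Y)$, we get an ordinary branched covering of $Y$ of degree $2d$. We recover $S$ by gluing in pairs the $2d$ lifts of each boundary arc. Hence a folded covering realizing the datum is given by
\begin{itemize}
\item permutations $x_1,\dots,x_t$ of $\Omega$ of cycle types $\mu_1,\dots,\mu_t$;
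\item for each boundary circle, a chain of matchings $c_{i,0},\dots,c_{i,s_i}$ with $(c_{i,j-1},c_{i,j})$ of type $\tau_{i,j}$, and a permutation $e_i$ with $c_{i,s_i}=c_{i,0}^{\,e_i}$;
\item permutations $a_1,b_1,\dots,a_g,b_g$ if $Y$ is orientable, and $a_1,\dots,a_g$ if it is not;
\end{itemize}
subject to the relation
\begin{equation}\label{relation}
x_1\cdots x_t\,e_1\cdots e_\nu\,R=1,\qquad\text{where } R=\prod[a_i,b_i]\ \text{ or }\ R=\prod a_i^2 .
\end{equation}
This description is standard; see \cite{Ho} for its group theoretic form. The surface $S$ is connected if and only if these permutations generate a transitive group. It is orientable if and only if there is a \emph{sign function}. By this we mean a map $\sigma:\Omega\to\{\pm1\}$ which is reversed by all $c_{i,j}$, and by the $a_i$ if $Y$ is non-orientable, and which is preserved by the other generators.

\begin{exa}\label{disc}
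If $Y$ is a disc, we drop the index $i$ of the boundary circle, and the conditions on $e$ reduce to
\begin{equation}\label{closing}
c_s^{\,x_1\cdots x_t}=c_0 .
\end{equation}
For $t=0$ we are left with matchings $c_0,c_1,\dots,c_s=c_0$. We call such a sequence a \emph{polygon} of type $(\tau_1,\dots,\tau_s)$, and a \emph{triple} if $s=3$. We say that it is connected, or non-orientable, if $S$ is.
\end{exa}

\begin{exa}\label{graph}
For a triple of type $(\alpha,\beta,\gamma)$, regard $Y$ as a triangle with vertices $A,B,C$. Then $S$ is glued from $2d$ triangles, and its vertices are coloured $A$, $B$, $C$. A vertex has \emph{degree} $a$ if it lies on $2a$ triangles. The preimage of the side $AB$ is a bipartite graph with $d$ edges and vertex degrees $\alpha$ and $\beta$. Its faces are discs, whose lengths are twice the parts of $\gamma$. Conversely, any such embedded graph gives a triple, with one triangle on each side of each edge. Multiple edges are allowed. Permuting the three matchings permutes $\alpha,\beta,\gamma$, so their order is irrelevant.
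\end{exa}

\begin{exa}\label{exception}
Let $Y$ be a disc, $d=2$, $s=1$, $\tau_1=(2)$, and $\mu_i=(2,2)$ for all $i$. There are three matchings of four points, and they commute with each other. Each $x_i$ is one of them, so \eqref{closing} gives $c_1=c_0$. This contradicts $\tau_1=(2)$. Thus no folded covering realizes this datum, which we call \emph{exceptional}.
\end{exa}

\begin{exa}\label{NEC}
Let $\Gamma$ be an NEC group containing a reflection. The orbifold $O=\HH^2/\Gamma$ is a bordered surface $Y$ with cone points of orders $m_i\ge2$ and corners of angles $\pi/n_{i,j}$, where $n_{i,j}\ge2$. We call $n_{i,j}$ the order of the corner. We have $L(\Gamma)=\lcm(2,m_i,2n_{i,j})$ and
\begin{equation}\label{euler}
\chi(O)=\chi(Y)-\sum\Big(1-\frac1{m_i}\Big)-\frac12\sum\Big(1-\frac1{n_{i,j}}\Big)<0 .
\end{equation}
Torsion-free subgroups of index $2d$ correspond to connected folded coverings of degree $2d$ with $\mu_i=[m_i]$ and $\tau_{i,j}=[n_{i,j}]$. Every component of a covering with these partitions has degree divisible by $L(\Gamma)$. In particular, such a covering of degree $L(\Gamma)$ is automatically connected.
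\end{exa}

We close the section with the two results of Edmonds, Ewing and Kulkarni, in the cases which concern us. Only the first one enters the proof of Theorem \ref{main}.

\begin{prop}[\cite{EEK2}]\label{tess}
Let $S$ be a closed connected surface, orientable or not, with $\chi(S)<0$. Let $q,r,V,E,F$ be positive integers with $V-E+F=\chi(S)$ and $qF=2E=rV$. Then $S$ has a cell decomposition with $F$ faces of length $q$, $E$ edges, and $V$ vertices of valence $r$.
\end{prop}

\begin{prop}[\cite{EEK1}]\label{fuchs}
Let $\Delta$ be a cocompact Fuchsian group whose quotient has cone points of orders $m_1,\dots,m_t$, and let $l$ be their least common multiple. Put $\varepsilon=1$ if $l$ is even and $l/m_i$ is odd for an odd number of indices $i$, and $\varepsilon=0$ otherwise. Then $\Delta$ has a torsion-free subgroup of index $k$ if and only if $2^\varepsilon l$ divides $k$.
\end{prop}

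\section{Existence of non-orientable folded coverings}

\subsection{Polygons}

The first lemma rests on the classical fact that a connected graph has an embedding with one face (see \cite{Ed,St}). We include the argument.

\begin{lemma}\label{oneface}
Let $\alpha,\beta$ be partitions of $d$ with $\ell(\alpha)+\ell(\beta)\le d$.
\begin{enumerate}
\item[(a)] There is a connected non-orientable triple of type $(\alpha,\beta,(d))$.
\item[(b)] If $\alpha$ has a part at least $3$ and $\beta$ has a part at least $2$, there is a connected triple of type $(\alpha,\beta,(d-1,1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that two partitions of $n$ with at most $n+1$ parts in total are the degrees of a connected bipartite graph. Moreover, two prescribed vertices $u,v$ of different colours, not both of degree $1$, may be required to be joined by an edge $\epsilon_0$.

Among the graphs with these degrees, and with the edge $\epsilon_0$ if it is required, take one with the fewest components. Suppose that it is disconnected. It has too many edges to be a forest, so some edge $\epsilon\ne\epsilon_0$ lies on a cycle. Any other component contains an edge $\epsilon'\ne\epsilon_0$, by the assumption on $u$ and $v$. Exchanging the endpoints of colour $B$ of $\epsilon$ and $\epsilon'$ preserves the degrees and unites the two components. This proves the claim.

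Given a connected graph, thicken a spanning tree to a disc and attach the remaining edges as bands, one at a time. Of the two ways to attach a band to a single boundary circle, one leaves the boundary connected, and we always choose that one. Capping the boundary gives an embedding with one face. If the graph is not a tree, the first band creates a M\"obius strip. This proves (a), since there the graph has $d$ edges and at most $d$ vertices.

For (b), lower the two given parts by $1$, and apply the claim with $n=d-1$ and with $u,v$ the two corresponding vertices. Embed the graph with one face, and then double the edge $\epsilon_0$ so as to create a face of length $2$.
\end{proof}

\begin{lemma}\label{polygon}
Let $s\ge4$, and let $\tau_1,\dots,\tau_s$ be partitions of $d$ with at most $d/2$ parts each. Then there is a connected non-orientable polygon of type $(\tau_1,\dots,\tau_s)$.
\end{lemma}

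\begin{proof}
Lemma \ref{oneface}(a) gives connected non-orientable triples of types
$$(\tau_1,\tau_2,(d)),\qquad ((d),\tau_j,(d))\quad\text{for }3\le j\le s-2,\qquad((d),\tau_{s-1},\tau_s).$$
All pairs of type $(d)$ are conjugate. So we can conjugate these triples, one after the other, until they take the form $(c_0,c_{j-1},c_j)$ for $j=2,\dots,s-1$. Then $c_0,\dots,c_{s-1},c_0$ is the required polygon.
\end{proof}

\subsection{Conjugating one matching to another}

The next lemma provides the coverings of an annulus which are folded along one boundary circle and have prescribed monodromy along the other.

\begin{lemma}\label{conj}
Let $(c,c')$ have type $\tau$, and let $\mu$ be a partition of $2d$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\mu=(2d)$;
\item[(b)] $\mu=(2d-1,1)$ and $c\ne c'$;
\item[(c)] $\tau=(d)$, all parts of $\mu$ are at least $2$, and one of them is at least $3$;
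\item[(d)] $\mu=[2]$ and all parts of $\tau$ are odd.
\end{enumerate}
Then there is a permutation $x$ of cycle type $\mu$ such that $c^x=c'$, and such that no map $\sigma:\Omega\to\{\pm1\}$ is both preserved by $x$ and reversed by $c$.
\end{lemma}

\begin{proof}
In case (d), let $x$ rotate each alternating cycle of $(c,c')$ by half a turn. This is an odd number of steps, so $c^x=c'$. A map $\sigma$ as in the statement would also be reversed by $c'$. It would then alternate along the cycles, and $x$ would reverse it, a contradiction.

In the other cases it suffices to find one pair $(c,x)$ such that $x$ has cycle type $\mu$, the pair $(c,c^x)$ has type $\tau$, and some cycle of $x$ contains two points exchanged by $c$.

We encode $(c,x)$ by a \emph{system} of cyclic words in which every letter occurs twice. Here $\Omega$ is the set of positions, $x$ moves to the next position, and $c$ exchanges the two occurrences of each letter. The \emph{graph} of the system has two vertices $y^+,y^-$ for each letter $y$, and an edge $y^+z^-$ for each occurrence of a letter $z$ directly after a letter $y$. Every vertex has valence $2$. Identify each edge with the position of its second letter. Then $c$ exchanges the two edges at each $z^-$, and $c^x$ exchanges the two edges at each $y^+$. So the type of $(c,c^x)$ consists of the half-lengths of the cycles of the graph.

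Two systems in disjoint alphabets can be \emph{spliced}: we cut open one word of each, say $(U)$ and $(V)$, and replace them by the single word $(UV)$. The two cuts are at two edges of the graphs, and splicing merges the cycles containing these edges. In particular, splicing with the system $(yy)$ adds $2$ to the length of one word and of one cycle, and puts a repeated letter in that word. We call this \emph{lengthening}. We have to produce a system with word lengths $\mu$, cycle half-lengths $\tau$, and a repeated letter in some word.

(a) Let $j=\ell(\tau)$. The graph of the single word $(y_1\cdots y_j\,y_1\cdots y_j)$ consists of $j$ cycles of length $2$. Lengthen each of them as often as needed.

(b) Some part of $\tau$ is at least $2$. Lower it by $1$ and take the system given by (a). Splice it with the system $(y)(y)$ at an edge of the cycle belonging to that part.

(c) We need a connected graph. Let $j$ be the number of even parts of $\mu$. Suppose first that there are no odd parts. If $j$ is odd, the system
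\begin{equation}\label{ring}
(y_1y_2)(y_2y_3)\cdots(y_jy_1)
\end{equation}
has connected graph, namely the bipartite double cover of a $j$-cycle. We lengthen its words to reach $\mu$, which takes at least one lengthening. If $j$ is even, take \eqref{ring} with $j+1$ letters, and replace its last two words by $(y_jy_{j+1}y_1y_{j+1})$. This does not change the graph. There are now $j-1$ words of length $2$ and one word of length $4$ with a repeated letter, and again we lengthen.

If $\mu$ has odd parts, then it has an even number of them, and each is at least $3$. The system
\begin{equation}\label{path}
(y_0)(y_0y_1)(y_1y_2)\cdots(y_{j-1}y_j)(y_j)
\end{equation}
has $j$ words of length $2$ and two words of length $1$. Its graph is connected, since it contains $y_0^+y_0^-$ and all edges $y_i^{\pm}y_{i+1}^{\mp}$. Taking $j=1$ and lengthening once, we also get a system with connected graph and word lengths $1,2,3$. Splicing its word of length $2$ with a word of length $1$ of another system replaces the length $1$ by the three lengths $3,3,1$. We apply this repeatedly to \eqref{path}, until the number of words of odd length is the number of odd parts of $\mu$. Then we lengthen the words to reach $\mu$. At least one lengthening takes place, because a word of length $1$ is still present.
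\end{proof}

On a disc, Lemma \ref{conj} lets us trade an interior point for a boundary point. Let $d\ge3$, and let $\mu$ be a partition of $2d$ without parts equal to $1$. We define a partition of $d$ by
$$\widehat\mu=\begin{cases}(d-1,1)&\text{if $\mu=[2]$ and $d$ is even,}\\(d)&\text{otherwise.}\end{cases}$$
In both cases $\ell(\widehat\mu)\le d/2$.

\begin{lemma}\label{trade}
Let $Y$ be a disc, $d\ge3$ and $t\ge1$, and assume that no $\mu_i$ has a part equal to $1$. If there is a connected polygon of type $(\tau_1,\dots,\tau_s,\widehat\mu_1,\dots,\widehat\mu_t)$, then the datum is realizable.
\end{lemma}

\begin{proof}
Let $c_0,\dots,c_{s+t}=c_0$ be the polygon. By Lemma \ref{conj}(c) or (d), there is $x_i$ of cycle type $\mu_i$ which conjugates $c_{s+i-1}$ to $c_{s+i}$. Then \eqref{closing} holds. The group generated by $c_0,\dots,c_s,x_1,\dots,x_t$ contains the whole polygon, so it is transitive. By the choice of $x_1$ there is no sign function.
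\end{proof}

The two lowest degrees are treated directly.

\begin{lemma}\label{low}
Let $Y$ be a disc, $d\le2$ and $s+2t\ge4$, and assume that no partition of the datum has a part equal to $1$. Then the datum is realizable or exceptional.
\end{lemma}

\begin{proof}
If $d=1$ then $s=0$, and we take $x_i=c_0$ for all $i$. Let $d=2$. Then all $\tau_j$ equal $(2)$, which means $c_{j-1}\ne c_j$.

If some $\mu_i$ is $(4)$, choose the chain of matchings and the other $x_j$ arbitrarily with the right types. By Lemma \ref{conj}(a), there is a $4$-cycle $x_i$ for which \eqref{closing} holds. It is transitive and excludes a sign function.

Otherwise all $\mu_i$ equal $(2,2)$, and \eqref{closing} says $c_s=c_0$. The case $s=1$ is the exceptional one. If $s\ge3$, choose a closed chain which uses all three matchings. If $s=2$, then $t\ge1$, and we take $x_1=c_0=c_2\ne c_1$. If $s=0$, then $t\ge2$, and we take $x_1=c_0\ne x_2$. In each case the group is transitive and there is no sign function.
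\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{hurwitz}
If $Y$ is not a disc, every branch datum on $Y$ is realizable. If $Y$ is a disc with at least four marked points, and no partition has a part equal to $1$, then the datum is realizable unless it is exceptional.
\end{thm}

\begin{proof}
For a disc, use Lemma \ref{low} if $d\le2$, and Lemmas \ref{polygon} and \ref{trade} if $d\ge3$. So assume that $Y$ is not a disc. Choose the $x_i$ and the first chain of matchings arbitrarily with the right types, and put $c=c_{1,s_1}$.

Suppose that $\nu\ge2$. Take all $a_i$ and $b_i$ trivial. For $i\ge3$ choose any chain of the right types, and any $e_i$ conjugating its first matching to its last. Put $u=e_3\cdots e_\nu x_1\cdots x_t$. Relation \eqref{relation} gives $e_1=u^{-1}e_2^{-1}$, so the condition on the first circle becomes
$$c^{\,e_2}=c_{1,0}^{\,u^{-1}}.$$
By Lemma \ref{conj}(a), it is satisfied by some $2d$-cycle $e_2$. By the same lemma, the two ends of any chain for the second circle are conjugate by a $2d$-cycle. After conjugating that chain, we may assume that this cycle is $e_2$. All relations now hold. Since $e_2$ is transitive, $S$ is connected. A sign function would be constant, so there is none.

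Suppose now that $\nu=1$, so that $g\ge1$. Take $a_i$ and $b_i$ trivial for $i\ge2$. Put $u=x_1\cdots x_t$ and $c'=c_{1,0}^{\,u^{-1}}$. As above, the only remaining condition is $c^R=c'$.

If $c\ne c'$, then $d\ge2$, and Lemma \ref{conj}(b) gives $w$ of cycle type $(2d-1,1)$ with $c^w=c'$. Since $w$ has odd order, it is a square $v^2$. Since $v$ is conjugate to $v^{-1}$, the permutation $w$ is also a commutator. So we can arrange that $R=w$. The group $\langle c,w\rangle$ is transitive. A sign function would be preserved by $R$ and reversed by $c$, so there is none.

If $c=c'$, identify $\Omega$ with $\ZZ/2d$ so that $c$ is the translation by $d$. For orientable $Y$, let $a_1$ be the translation by $1$ and let $b_1$ be trivial. For non-orientable $Y$, let $a_1$ be the translation by $1$ if $d$ is even, and by $2$ if $d$ is odd. In all three cases $R$ commutes with $c$, and $\langle c,a_1\rangle$ is transitive. In the first case a sign function would be constant. In the second it would alternate, and so be preserved by $c$. In the third it would be reversed by a permutation of odd order. Hence $S$ is non-orientable.
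\end{proof}

\section{Torsion-free subgroups}

\subsection{Triangle groups}

We use the language of Example \ref{graph}.

\begin{defi}
A block is a connected triple with two distinct triangles, the entry and the exit, and with a linear order on the vertices of each colour. In each colour the first vertex must lie on the entry, and the last one on the exit.

The code of a block with $2d$ triangles is the sequence $w_1,\dots,w_{d-1}$ of subsets of $\{A,B,C\}$ defined as follows. A colour belongs to $w_i$ if $i$ is the sum of the degrees of an initial segment of the vertices of that colour.
\end{defi}

The code determines the type of the triple. Permuting the colours in the code of a block, or reading it backwards, gives the code of another block. We write $AB$ for $\{A,B\}$, and similarly for the other subsets.

\begin{lemma}\label{sum}
The concatenation of the codes of two blocks is the code of a block, whose surface is the connected sum of their surfaces.
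\end{lemma}

\begin{proof}
Each closed triangle is an embedded disc, since its vertices have different colours. Remove the interior of the exit of the first block and of the entry of the second, and glue the two boundaries respecting the colours. If the blocks have $2d$ and $2d'$ triangles, the result has $2(d+d'-1)$. In each colour, the last vertex of the first block, of degree $a$, merges with the first vertex of the second, of degree $a'$. The new vertex has degree $a+a'-1$. Hence the proper partial sums of the first block are unchanged, and those of the second are increased by $d-1$.
\end{proof}

\begin{exa}\label{blocks}
We need five blocks. In the table the degrees are listed in the order of the vertices, and $A_i$, $B_i$ denote the $i$-th vertices of their colours.
$$
\begin{array}{c|l|c|c|c|l}
 &\text{code}&A&B&C&\text{surface}\\\hline
1&C&2&2&1,1&\text{sphere}\\
2&\es&2&2&2&\text{projective plane}\\
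3&\es,AB,\es&2,2&2,2&4&\text{projective plane}\\
4&\es,C,AB,\es&3,2&3,2&2,3&\text{projective plane}\\
5&\es,AB,\es,C,AB,\es&2,3,2&2,3,2&4,3&\text{projective plane}
\end{array}
$$
Block 1 is a cycle of length $2$ on the sphere, with entry and exit in different faces. Block 2 is a one-sided cycle of length $2$ on the projective plane, with any two triangles as entry and exit. Block 3 is a one-sided cycle $A_1B_1A_2B_2$, with entry along $A_1B_1$ and exit along $A_2B_2$.

For the last two blocks, draw a cycle bounding a disc $D$ in the projective plane. Then add one edge which cuts the complementary M\"obius strip into a disc.
\begin{itemize}
\item In block 4 the cycle is $A_1B_1A_2B_2$, and the added edge joins $A_1$ to $B_1$. The faces have lengths $4$ and $6$. The entry lies in $D$ along $A_1B_1$, and the exit lies outside $D$ along $A_2B_2$.
\item In block 5 the cycle is $A_1B_1A_2B_3A_3B_2$, and the added edge joins $A_2$ to $B_2$. The faces have lengths $8$ and $6$. The entry lies outside $D$ along $A_1B_1$, and the exit lies in $D$ along $A_3B_3$.
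\end{itemize}
\end{exa}

\begin{prop}\label{triangle}
Let $2\le p\le q\le r$ satisfy $1/p+1/q+1/r<1$, and let $d=\lcm(p,q,r)$. Then there is a connected non-orientable triple of type $([p],[q],[r])$ with $2d$ triangles.
\end{prop}

\begin{proof}
If $p=2$, apply Proposition \ref{tess} with $E=d/2$, $F=d/q$ and $V=d/r$ to the non-orientable surface of Euler characteristic $V-E+F<0$. The barycentric subdivision is the required triple.

If $(p,q,r)=(3,3,4)$, Lemma \ref{oneface}(a) gives a triple of type $((3,1),(3,1),(4))$ on the projective plane. The complement of its two vertices of degree $1$ has fundamental group $\langle a,y_1,y_2\mid a^2y_1y_2\rangle$. Sending $a,y_1,y_2$ to $0,1,-1$ in $\ZZ/3$ defines a connected threefold covering, totally ramified over these two vertices. It is non-orientable because its degree is odd. The lifted triple has $24$ triangles and type $([3],[3],[4])$.

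In the remaining cases, call $p,q,r$ the periods of the colours $A,B,C$. They are all at least $3$. For $1\le i\le d-1$, let $w_i$ be the set of colours whose period divides $i$. We show that $w=(w_1,\dots,w_{d-1})$ is a concatenation of codes from Example \ref{blocks}, up to reversal and permutation of colours. By Lemma \ref{sum} this gives a connected triple of the required type. It is non-orientable, because $w_1=\es$ and so the first block is a projective plane.

No $w_i$ contains all three colours, since $i<d$. Call $i$ \emph{double} if $w_i$ contains two. Every other $w_i$ is by itself the code of block 1 or block 2. It therefore suffices to cover the double positions by disjoint intervals carrying codes of blocks 3, 4 and 5.

Let $i$ be double, with $w_i=XX'$, and let $Z$ be the third colour. Then $3\le i\le d-3$. The colours $X$ and $X'$ do not occur at $i\pm1$ or $i\pm2$, and $Z$ occurs at no more than one of $i\pm1$. Put
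$$
I_i=\begin{cases}[i-2,i+1]&\text{if }Z\in w_{i-1},\\ [i-1,i+2]&\text{if }Z\in w_{i+1},\\ [i-1,i+1]&\text{otherwise.}\end{cases}
$$
In the first two cases $I_i$ carries a code of block 4, and in the last case a code of block 3.

Suppose that $q\ge4$, so that at most one period equals $3$. We claim that the intervals $I_i$ are disjoint. Two double positions $i<j$ share a colour, so $j\ge i+3$. If $I_i$ and $I_j$ meet, we may assume, reading $w$ backwards if necessary, that $Z\in w_{i+1}$. Then either $j=i+3$, or $j=i+4$ and $I_j$ contains $j-2$. Note that $Z\notin w_{i+3}$. If $j=i+3$, then $w_j=XX'$, so $X$ and $X'$ both have period $3$. If $j=i+4$, the colour missing from $w_j$ occurs at $i+3$, so we may call it $X$. Then $Z\in w_j$, and $X$ and $Z$ both have period $3$. Both cases are impossible, which proves the claim.

Finally, let $p=q=3$ and $r\ge5$. If $3$ divides $r$, then $d=r$ and $C$ does not occur in $w$, so the intervals $I_i=[i-1,i+1]$ are disjoint. Otherwise $d=3r$, the double positions are the multiples of $3$, and $C$ occurs exactly at $r$ and $2r$. Each of these two positions lies between consecutive double positions $i$ and $i+3$, and the interval $[i-1,i+4]$ then carries a code of block 5. The two intervals obtained in this way are disjoint, since there are at least two multiples of $3$ between $r$ and $2r$. We cover every other double position $i$ by $[i-1,i+1]$.
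\end{proof}

\subsection{The possible indices}

We call an NEC group \emph{exceptional} if its orbifold is a disc with exactly one corner, and the corner and all cone points have order $2$. In the usual notation its signature is $(0;+;[2,\dots,2];\{(2)\})$. Such a group has $L(\Gamma)=4$, and it has $t\ge2$ cone points by \eqref{euler}.

\begin{thm}\label{main}
Let $\Gamma$ be an NEC group containing a reflection, and let $k$ be a positive integer. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ has a torsion-free subgroup of index $k$;
\item $\Gamma$ has a torsion-free subgroup $\Lambda$ of index $k$ with $\HH^2/\Lambda$ non-orientable;
\item $L(\Gamma)$ divides $k$, and $k\ne4$ if $\Gamma$ is exceptional.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Examples \ref{exception} and \ref{NEC}. Assume (3), and write $k=2d$. We have to show that the datum of Example \ref{NEC} is realizable.

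If $\Gamma$ is not exceptional, we may suppose that $k=L(\Gamma)$. Indeed, a closed non-orientable hyperbolic surface has group $\langle a_1,\dots,a_h\mid a_1^2\cdots a_h^2\rangle$ with $h\ge3$. Send $a_1$ and $a_2$ to $1$ and $-1$ in $\ZZ/j$, and the other generators to $0$. The kernel has index $j$ and contains $a_3$, so the surface has connected non-orientable covers of every degree.

By Theorem \ref{hurwitz}, we may also suppose that $Y$ is a disc and $s+t\le3$. By \eqref{euler}, either $s+t=3$, or $(t,s)$ is $(2,0)$ or $(1,1)$. If $d\le2$, all corners have order $2$ and all cone points have order $2$ or $4$. Then \eqref{euler} excludes $(t,s)=(0,3)$ and $(1,1)$, and Lemma \ref{low} applies. So let $d\ge3$.

\emph{Three corners.} This is Proposition \ref{triangle}.

\emph{Three marked points, with $t\ge1$.} By Lemma \ref{trade}, we need a connected triple whose type consists of the $\tau_j$ and the $\widehat\mu_i$. These partitions have at most $d/2$ parts each. If some $\widehat\mu_i$ is $(d)$, we use Lemma \ref{oneface}(a). Otherwise $d$ is even, all cone points have order $2$, and all $\widehat\mu_i$ equal $(d-1,1)$. The two partitions other than $\widehat\mu_1$ both have a part at least $2$. One of them has a part at least $3$, for otherwise both would come from corners of order $2$, and $\chi(O)$ would vanish. So Lemma \ref{oneface}(b) applies.

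This argument does not use $k=L(\Gamma)$. Hence the exceptional groups, which have $s+t\ge3$, are now settled for all admissible $k$.

\emph{Two cone points and no corner.} If $m_1$ and $m_2$ are odd, apply Lemma \ref{trade} to the polygon $c_0,c_1,c_0$, where $(c_0,c_1)$ has type $(d)$. Otherwise, say $m_1$ is even. A permutation $x$ of $\Omega$ of cycle type $[m]$ always commutes with a matching. For even $m$ we take $x^{m/2}$, and for odd $m$ we pair off the cycles of $x$, whose number is even. So we can choose $x_1$ and $x_2$ commuting with $c_0$, with $c_0$ a power of $x_1$. Then \eqref{closing} holds, and there is no sign function. The covering is connected because its degree is $L(\Gamma)$.

\emph{One cone point of order $m$ and one corner of order $n$.} By \eqref{euler} we have $m\ge3$. Put $h=\gcd(m,2n)$ and $v=m/h$, so that $L(\Gamma)=2nv$. If $v=1$, then $d=n$ and $\tau_1=\widehat\mu_1=(d)$, and Lemma \ref{trade} applies as in the previous case.

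If $v\ge2$, take the $v$-fold cyclic covering of the disc branched at the cone point. It is the orbifold of a subgroup $\Gamma'$ of index $v$ in $\Gamma$. This orbifold is a disc with $v$ corners of order $n$ and one cone point of order $h$, or no cone point if $h=1$. Since it has at least two corners, $\Gamma'$ is not exceptional and falls under the cases already treated. Since $h$ divides $2n$, we have $L(\Gamma')=2n$. Thus $\Gamma'$ has a torsion-free subgroup of index $2n$ with non-orientable quotient. Its index in $\Gamma$ is $2nv=L(\Gamma)$.
\end{proof}

We can now list the closed connected surfaces $S$ which cover $O=\HH^2/\Gamma$. The degree of such a covering is $k=\chi(S)/\chi(O)$. A non-orientable $S$ covers $O$ exactly when $k$ is a positive integer satisfying condition (3). An orientable $S$ covers $O$ exactly when $k/2$ is one of the indices given by Proposition \ref{fuchs} for the orientation-preserving subgroup of $\Gamma$. The cone orders of that subgroup are the $m_i$, each taken twice, and the $n_{i,j}$.

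\begin{exa}
For the reflection group of the triangle with angles $\pi/3$, $\pi/3$, $\pi/4$, we have $L(\Gamma)=24$ and $\chi(O)=-1/24$. Every closed non-orientable hyperbolic surface covers $O$, while the orientable covers begin in degree $48$. For the exceptional group with two cone points, $\chi(O)=-1/4$. Here every closed hyperbolic surface is homeomorphic to a cover of $O$, except the connected sum of three projective planes.
\end{exa}

Theorem \ref{hurwitz} leaves the disc open for arbitrary branch data, just as the results of \cite{EKS} leave the sphere open. Already for three boundary points, one of which carries the partition $[2]$, the question contains the conjecture of Boros, Gurvich, Milani\v c and Vi\v ci\v c \cite{BGMV} on the degree sequences of dual graphs. We do not settle that conjecture here.

\end{document}
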